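# Max-Weight Scheduling Is Asymptotically Age-Optimal in Dense Sleep-Wake Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the time-average age of information (AoI) of many energy-limited sources that share a wireless channel. Max-Weight, the Whittle index policy and their carrier-sensing versions come close to the optimum in simulations, but their best general guarantee is a factor of two. We prove that their approximation ratio on a shared channel tends to one as the number of sources grows, for any fixed number of source classes. If every source sleeps for a slightly randomized time after each delivery, the class assumption can be dropped, and the result extends to every interference pattern among finitely many cells. Two examples show that both extensions are false without this randomization. The results allow unreliable links and per-source battery constraints. In a single cell they also allow general transmission times and, with ideal sensing, an asynchronous distributed implementation. The proof rests on an entropy identity and needs no global attractor assumption.

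## 1 Introduction

Monitoring and control systems need recent measurements from many sensors. The *age of information* [2] quantifies this need: it is the time since the newest update held by the receiver was generated. In a dense network, the channel and the batteries both limit how often a source can report.

Bedewy, Sun, Singh and Shroff [1] proposed a sleep-wake scheduler with exponential timers for such networks. They showed that, as the sensing time vanishes, its *peak* age matches that of the best synchronized scheduler. Peak age depends only on the mean time between deliveries. The *time-average* age also depends on how evenly deliveries are spaced, and exponential spacing doubles it.

The usual remedy is to give priority to sources whose weighted age is large. This is the idea behind Max-Weight and the Whittle index policy [3, 4], and behind their distributed version Fresh-CSMA [6]. Whether these rules really produce even spacing has been unclear. Sources that are served together become due together, so bursts could sustain themselves forever. Drift arguments do not exclude this, and they stop at a factor of two.

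We identify broad conditions under which the bursts die out, and we show that they can persist when the conditions fail.

### 1.1 Related Works

Greedy rules of this kind were studied for periodic maintenance by Anily, Glass and Hassin [7] and by Bar-Noy et al. [8], who obtained a ratio of two. Kadota et al. [3] introduced the Max-Weight and Whittle policies for AoI over unreliable links and observed that both are nearly optimal in simulations. To our knowledge, two remains the best general ratio for Max-Weight [5] and for Fresh-CSMA [6]. Constant-factor guarantees are also known under general interference [9] and for networks with several access points [10].

Asymptotic optimality has mostly been studied when the number of channels grows in proportion to the number of sources. In that regime, Maatouk et al. [11] proved it for the Whittle policy under a recurrence assumption, and Kriouile et al. [12] removed that assumption for two classes under a condition on the parameters. Tang et al. [13] treated power constraints with a truncated policy. For one slotted channel, Jiang [14] used fluid limits to show that the standard lower bound is asymptotically tight and is attained by a policy with precomputed thresholds. Tightness of the bound in that setting is therefore not new here. Our question is whether the standard index rules attain it, and what happens under interference and battery constraints.

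Our method descends from Bramson's entropy function for FIFO fluid networks [15], and from its combination in [17] with a Lyapunov function of Massoulié [16]. The new ingredient is to weight the entropy of each source type by its index slope. The first-order entropy production then cancels against the derivative of the Max-Weight objective.

### 1.2 Key Contributions

- For one channel and any fixed number of classes, we find the limiting age distribution under Max-Weight (Theorem 1). Max-Weight, the Whittle policy and idealized Fresh-CSMA are all asymptotically optimal among causal policies (Corollary 1 and Proposition 2).
- With randomized sleep, we find the limiting age distribution for arbitrary compact families of source types and arbitrary interference among finitely many cells (Theorem 2). This gives the optimal first-order trade-off between time-average age and energy (Corollary 2).
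- Without randomization, Max-Weight can lose more than 8% when all weights are distinct, and 4% on a ring of five identical cells (Section 5).

## 2 Model and Formulation

### 2.1 Network Model and Sleep-Wake Scheduling

There are $M$ sources in $C$ cells. At most one source per cell transmits at a time, and the transmitting cells must form a set in a family $\mathcal S$. This family contains all singletons and is closed under taking subsets. Let

$$\Lambda=\operatorname{conv}\{\mathbf 1_S:S\in\mathcal S\},\qquad U(z)=\max_{\sigma\in\Lambda}\sigma\cdot z .$$

A source generates a fresh update whenever it starts a transmission, and transmissions are not interrupted. The duration $T$ and the outcome of a transmission are independent of the past, with a law that depends only on the source. We assume $\mathbb E[T]\ge 1/K_0$ and $\mathbb E[T^2]\le K_0$ for a constant $K_0$. If source $l$ has success probability $p_l$, then $s_l=\mathbb E[T]/p_l$ is its mean channel time per delivery. When $C>1$, time is slotted and $T\equiv1$.

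Source $l$ has a *type* $a_l$ in a compact metric space $\mathcal T$. Continuous functions of the type give:

- its cell $c$, its channel time $s>0$, its weight $w>0$ and its energy budget $b>0$;
- two design parameters, a slope $\beta>0$ and a base sleep time $\theta\ge0$.

We write $s_l=s(a_l)$, and similarly for the other functions. Bars and underlines denote maxima and minima over $\mathcal T$. The empirical distribution $\mu_M$ of the types converges weakly to a law $\mu$ that gives positive mass to the type set $\mathcal T_c$ of each cell.

After each delivery, source $l$ sleeps for

$$M(\theta_l+\eta\xi)$$

time units. Here $\eta\ge0$ is a constant and $\xi$ is a fresh uniform variable on $[0,1]$. The source then stays awake until its next delivery, and only awake sources may transmit. If $u_l(t)$ is its current wake-up time, its *index* is

$$z_l(t)=\beta_l\,(t-u_l(t))^+ .$$

Let $Z_c(t)$ be the largest index in cell $c$, and let $\bar Z=\max_c Z_c$. When $\theta=\eta=0$, no source sleeps and the index is proportional to the time since the last delivery.

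Time is divided into *cycles*. If $C>1$, a cycle is a slot. If $C=1$, a cycle is either an idle period of length at most one followed by one transmission, or an idle period of length one. Cycle $n$ starts at time $t_n$ with history $\mathcal F_n$, lasts $T_n$, and delivers updates from the set of sources $\mathcal D_n$.

**Definition 1.** A sequence of such policies, one for each $M$, is a *Max-Weight scheduler* if, for some $e_M=o(M)$, every cycle satisfies

$$\mathbb E\Big[\sum_{l\in\mathcal D_n}s_lz_l(t_n)\,\Big|\,\mathcal F_n\Big]\ge\big(U(Z(t_n))-e_M\big)\,\mathbb E[T_n\mid\mathcal F_n].\tag{1}$$

Activating a feasible set of sources with the largest total index satisfies (1) with $e_M=0$.

### 2.2 Total Weighted Average Age

Let $\Delta_l(t)$ be the age of source $l$. The normalized cost over a horizon $H$ is

$$J_M(H)=\frac1{M^2H}\sum_{l=1}^Mw_l\,\mathbb E\int_0^H\Delta_l(t)\,dt .$$

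Initially, source $l$ behaves as if its last delivery occurred at time $-\Delta_l(0)$, with an arbitrary value of $\xi\in[0,1]$. All limits for Max-Weight schedulers are taken as $M\to\infty$ along arbitrary horizons $H=H_M$ and initial states such that

$$H/M\to\infty,\qquad \max_l\Delta_l(0)^2\le MH .\tag{2}$$

In particular, they hold for the long-run averages from every initial state.

### 2.3 Energy Constraint

As in [1], only transmissions consume energy, so a lifetime target limits the fraction of time spent transmitting. If $Y_l(H)$ is the time that source $l$ spends transmitting in $[0,H]$, we require

$$\limsup_{H\to\infty}\mathbb E[Y_l(H)]/H\le b_l/M\qquad\text{for all }l.\tag{3}$$

We allow $b\equiv\infty$, which removes the constraint.

### 2.4 Problem Formulation

Our benchmark is

$$J_M^{\rm opt}=\inf\ \liminf_{H\to\infty}J_M(H).$$

The infimum is over all causal policies that satisfy (3). These policies may be centralized and need not follow the sleep-wake rules.

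## 3 Main Results

The lower bound and the operating point of Max-Weight both solve a balance equation.

**Lemma 1.** Let each $q_c:[0,\infty)\to(0,\infty]$ be continuous, nonincreasing and finite on $(0,\infty)$, with limit zero at infinity. Write $q(z)=(q_c(z_c))_c$. Then some $z\ge0$ satisfies

$$q(z)\in\Lambda,\qquad q(z)\cdot z=U(z).\tag{4}$$

The solution is unique if every $q_c$ is strictly decreasing.

*Proof.* See Appendix A. ∎

Let $\gamma$ solve (4) for $q_c(y)=\int_{\mathcal T_c}\min\{b,\sqrt{ws/y}\}\,d\mu$. Define

$$P^\star=\max\Big\{\frac sb,\sqrt{\frac{\gamma_cs}{w}}\Big\},\qquad J^\star=\frac12\int wP^\star\,d\mu .$$

For one cell, the shares $s/P^\star$ have the capped square-root form found in [1] for peak age. The following bound adapts the argument of [3].

**Proposition 1 (Lower bound).** $\liminf_{M\to\infty}J_M^{\rm opt}\ge J^\star$.

*Proof.* See Appendix A. ∎

Next, let $z^\star$ be the unique solution of (4) for

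$$q_c(y)=\int_{\mathcal T_c}\frac{s}{\theta+\eta/2+y/\beta}\,d\mu .\tag{5}$$

Put $X(a)=\theta(a)+\eta\xi+z^\star_{c(a)}/\beta(a)$ and $P(a)=\mathbb E[X(a)]$. We say that a scheduler *equilibrates* if

$$\frac1{MH}\sum_{l=1}^M\mathbb E\int_0^Hf\Big(a_l,\frac{\Delta_l(t)}M\Big)dt\ \longrightarrow\ \int\frac1{P(a)}\,\mathbb E\Big[\int_0^{X(a)}f(a,x)\,dx\Big]\mu(da)\tag{6}$$

for every continuous $f$ that is Lipschitz in $x$, uniformly in $a$. The right side is the age law of sources with inter-delivery times $X(a)$. Taking $f=w(a)x$ gives

$$J_M(H)\longrightarrow\int w\Big(\frac P2+\frac{\eta^2}{24P}\Big)d\mu .\tag{7}$$

We consider two regimes.

### 3.1 Deterministic-Sleep Regime

In this regime $\eta=0$, $C=1$, and $\mathcal T$ is a finite set of classes, each of positive $\mu$-mass. It includes the classical model without sleep.

**Theorem 1 (Equilibrium).** In the deterministic-sleep regime, every Max-Weight scheduler equilibrates. In particular, the normalized age of class $a$ is asymptotically uniform on $[0,P(a)]$.

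*Proof.* See Section 4.1. ∎

**Corollary 1 (Asymptotic optimality).** In the deterministic-sleep regime, the following hold for every Max-Weight scheduler.

(a) If $b\equiv\infty$, $\theta=0$ and $\beta=\sqrt{w/s}$, then $J_M(H)\to J^\star=\frac12\big(\int\sqrt{ws}\,d\mu\big)^2$.

(b) For any $b$ and $\beta$, the choice $\theta=P^\star$ satisfies (3) for every $M$, and $J_M(H)\to J^\star$.

In both cases $J_M(H)/J_M^{\rm opt}\to1$.

*Proof.* See Section 4.2. ∎

### 3.2 Randomized-Sleep Regime

In this regime $\eta>0$. There is no further restriction on $\mathcal T$, $\mu$, $C$ or $\mathcal S$.

**Theorem 2 (Equilibrium).** In the randomized-sleep regime, every Max-Weight scheduler equilibrates.

*Proof.* See Section 4.1. ∎

**Corollary 2 (Asymptotic optimality).** In the randomized-sleep regime, the following hold for every Max-Weight scheduler.

(a) If $b\equiv\infty$, $\theta=0$ and $\beta=\sqrt{\gamma_cw/s}$, then $\lim_{\eta\downarrow0}\lim_{M\to\infty}J_M(H)=J^\star$.

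(b) For any $b$ and $\beta$, the choice $\theta=P^\star$ satisfies (3) for every $M$, and

$$\lim_{M\to\infty}J_M(H)\le J^\star+\frac\eta3\int w\,d\mu .$$

Consequently, $J_M^{\rm opt}\to J^\star$ for every network of Section 2.

*Proof.* See Section 4.2. ∎

### 3.3 Discussion

#### 3.3.1 Implementation

The tolerance in (1) covers the standard policies. It also covers the following protocol for one cell with ideal carrier sensing, meaning zero sensing time.

> **Algorithm 1: Age-driven sleep-wake access at source $l$.**
> 1. After a delivery, sleep for $M(\theta_l+\eta\xi)$.
> 2. While awake, sense the channel at random times with rate $e^{z_l(t)}$.
> 3. If the channel is idle, transmit a fresh update. Go to step 1 after a success and to step 2 after a failure.

Once its parameters are set, a source uses only its own clock and its own acknowledgments.

**Proposition 2.** Let $C=1$. Algorithm 1 is a Max-Weight scheduler. In the slotted model with $\theta=\eta=0$ and $\beta_l=\sqrt{w_lp_l}$, so are the following rules.

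(i) Serve a source that maximizes $p_lw_l\Delta_l(\Delta_l+k_l)$, where the $k_l\ge0$ are bounded.

(ii) Serve source $l$ with probability proportional to $\alpha^{p_lw_l\Delta_l^2}$, for a fixed $\alpha>1$.

*Proof.* See Appendix B. ∎

In (i), $k_l=2$ and $k_l=(2-p_l)/p_l$ give the Max-Weight and Whittle policies of [3] with one slot per frame, and $k_l=0$ gives linear Max-Weight. Rule (ii) with $p_l=1$ is idealized Fresh-CSMA [6]. Corollary 1(a) therefore applies to all of them.

#### 3.3.2 Why Bursts Die Out

The idea of the proof is as follows. In a large network, a source of slope $\beta$ that is served at time $t$ woke up at time $g(t)=t-Z_c(t)/\beta$. Service therefore multiplies the density of such sources by $g'(t)$, which changes their entropy through the term $\log g'$.

We have $\beta\log g'\le\beta(g'-1)=-Z_c'$. Under Max-Weight, the service-weighted sum of the $Z_c'$ is the derivative of $U(Z)$. So $U(Z)$ plus the $\beta$-weighted negative entropy cannot increase. Random sleep dissipates it further unless all flows are constant.

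## 4 Proofs of the Main Results

Below, $K$ denotes a finite constant that does not depend on $M$ or $H$ and may change from line to line.

### 4.1 The Proofs of Theorem 1 and Theorem 2

We prove both theorems in four steps.

**Step 1: A stationary fluid limit.** We begin with bounds that are uniform in $M$.

**Lemma 2.** For large $M$:

(i) the expected number of cycles that start in a given interval of length $L\ge1$ is at most $KL$;

(ii) $\mathbb E\sum_{n:\,t_n\le2H}\bar Z(t_n)^2\le KM^2H$.

*Proof.* See Appendix C. ∎

Choose $\tau$ uniformly in $[0,H]$, independently of the network, and measure time from $\tau$ in units of $M$. Set

$$Z^M(t)=Z(\tau+Mt)/M,$$

with $Z$ held at its initial value before time zero.

A *round* of a source is a tuple $(a,r,u,t)$. It records the type, the rescaled time $r$ of one delivery, the following wake-up time $u$, and the next delivery time $t$. Let $\nu^M$ be the random measure that gives mass $s(a)/M$ to each round. From now on, $Z$ without a superscript denotes the limit in the next lemma, except where unscaled quantities are indicated.

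**Lemma 3.** Every subsequence has a further subsequence along which $(\nu^M,Z^M)$ converges in distribution, in the vague and $L^1_{\rm loc}$ topologies. The limit $(\nu,Z)$ is stationary under time shifts and has $\mathbb E\bar Z(0)<\infty$. Let $D$ be the $(a,t)$-marginal of $\nu$. Almost surely:

- **(F1)** $Z_c\ge0$ is right-continuous, and $Z_c(t)-\bar\beta t$ is nonincreasing.
- **(F2)** $D(\mathcal T_c\times dt)=\sigma_c(t)\,dt$, where $\sigma(t)\in\Lambda$.
- **(F3)** The $(a,r,u)$-marginal of $\nu$ is the image of $D(da,dr)\,d\xi$ under $u=r+\theta(a)+\eta\xi$.
- **(F4)** For every $t'$, the $a$-marginal of $\nu$ restricted to $\{r\le t'<t\}$ is $s(a)\mu(da)$.
- **(F5)** For $\nu$-almost every round, $u\le t$, $\ \beta(t-u)=Z_c(t)$, and $\beta(t'-u)\le Z_c(t')$ for all $t'<t$.
- **(F6)** $\sigma(t)\cdot Z(t)=U(Z(t))$ for almost every $t$.

Along this subsequence, the left side of (6) converges to

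$$\mathbb E\int\frac{f(a,-r)}{s(a)}\,\mathbf 1\{r\le0<t\}\,d\nu .\tag{8}$$

*Proof.* See Appendix D. ∎

**Step 2: The change of density caused by service.** Let $g_a(t)=t-Z_{c(a)}(t)/\beta(a)$.

**Lemma 4.** Almost surely, the $(a,t)$- and $(a,u)$-marginals of $\nu$ have densities $j(a,t)$ and $\rho(a,u)$ with respect to $\mu\otimes\mathrm{Leb}$. The density $\rho$ is bounded by a deterministic constant, and

$$j(a,t)=\rho(a,u)\,g_a'(t)\qquad\nu\text{-almost everywhere}.\tag{9}$$

*Proof.* In the deterministic-sleep regime, (F2) gives $j(a,t)\le1/\mu(\{a\})$, and (F3) gives $\rho(a,u)=j(a,u-\theta(a))$.

In the randomized-sleep regime, almost every round has $t>r$ and so contains a rational time. By (F4), the types in a $\mu$-null set carry no $\nu$-mass.

In both regimes we can thus write $\nu=\mu(da)\,\nu_a$. Let $D_a$ be the $t$-marginal of $\nu_a$. If $\eta>0$, then (F3) and (F4) give, for rational $t'$,

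$$s(a)\ge\nu_a(r\le t'<u)\ge\tfrac12D_a\big((t'-\eta/2,\,t']\big).$$

The $u$-marginal of $\nu_a$ has density $\eta^{-1}D_a([u-\theta-\eta,u-\theta])$, which is therefore at most $6\bar s/\eta$.

Now fix a $\mu$-typical $a$, write $g=g_a$, and put $G(t)=\sup_{t'\le t}g(t')$. By (F5), $u=g(t)=G(t)$ holds $\nu_a$-almost everywhere. Since $G$ is nondecreasing and the $u$-marginal has no atoms,

$$D_a\big((t',t'']\big)=\int_{G(t')}^{G(t'')}\rho(a,u)\,du\qquad(t'<t'').\tag{10}$$

By (F1), $Z$ is differentiable outside a Lebesgue-null set. By (F2), this set is $D_a$-null for $\mu$-almost every $a$. At a point where $g$ is differentiable and $G(t)=g(t)$,

$$|G(t+h)-G(t)|\le\sup_{|h'|\le|h|}|g(t+h')-g(t)|=O(|h|).$$

Thus, by (10), $D_a$ has a finite upper derivative at $D_a$-almost every point. A singular measure has infinite derivative at almost every one of its own points [18, Theorem 7.15]. Hence $D_a$ is absolutely continuous.

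At $D_a$-almost every $t$, the function $G$ is differentiable, and $G'(t)=g'(t)$ because $G-g\ge0$ vanishes at $t$. Moreover, $u=G(t)$ is a Lebesgue point of $\rho(a,\cdot)$, because the $u$-marginal is absolutely continuous. Differentiating (10) gives (9). ∎

**Step 3: The entropy identity.** For a function $F$ on rounds, and for a density $k(a,t)$, write

$$\langle F\rangle=\mathbb E\int_{\{0\le t<1\}}F\,d\nu,\qquad \mathcal E(k)=\mathbb E\int\!\!\int_0^1\beta\,k\log k\;dt\,d\mu .$$

We use the mass-transport principle. If a random measure $\kappa$ on $\mathbb R^2$ is stationary under diagonal shifts, then

$$\mathbb E\,\kappa([0,1)\times\mathbb R)=\mathbb E\,\kappa(\mathbb R\times[0,1)),$$

because both sides equal $\sum_{m\in\mathbb Z}\mathbb E\,\kappa([0,1)\times[m,m+1))$. Apply this to the $(u,t)$-marginals of $\beta(\log\rho)^\pm\nu$. It gives

$$\langle\beta\log\rho\rangle=\mathcal E(\rho),$$

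which is finite because $\rho$ is bounded. By definition, $\langle\beta\log j\rangle=\mathcal E(j)>-\infty$.

If $F(t)-kt$ is nonincreasing for a constant $k$, then $F(1)-F(0)\le\int_0^1F'$. By (F1), this applies to each $Z_c$ and to $U\circ Z$. Stationarity gives

$$\mathbb E\int_0^1Z_c'\,dt\ge0,\qquad \mathbb E\int_0^1(U\circ Z)'\,dt\ge0.\tag{11}$$

Since $Z_c'\le\bar\beta$, it follows that $\mathbb E\int_0^1|Z_c'|\,dt\le2\bar\beta$. Hence $\langle|g_a'|\rangle<\infty$.

By (9), $g_a'>0$ and $\log j=\log\rho+\log g_a'$ hold $\nu$-almost everywhere. Since $\log g_a'\le g_a'-1$, the quantity $\mathcal E(j)$ is finite and $\log g_a'$ is integrable. Let $\varphi(x)=x-1-\log x\ge0$. Using $\beta(g_a'-1)=-Z_c'$, we get

$$\mathcal E(j)-\mathcal E(\rho)=\langle\beta\log g_a'\rangle=-\langle\beta\varphi(g_a')\rangle-\mathbb E\int_0^1\sigma\cdot Z'\,dt .$$

For almost every $t$, the function $t'\mapsto U(Z(t'))-\sigma(t)\cdot Z(t')$ is nonnegative, and by (F6) it vanishes at $t'=t$. Therefore $\sigma\cdot Z'=(U\circ Z)'$ almost everywhere, and

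$$\big[\mathcal E(j)-\mathcal E(\rho)\big]+\big\langle\beta\varphi(g_a')\big\rangle+\mathbb E\int_0^1(U\circ Z)'\,dt=0.\tag{12}$$

By (F3),

$$\rho(a,u)=\int_0^1j(a,u-\theta-\eta\xi)\,d\xi .$$

Jensen's inequality and stationarity show that the first term in (12) is nonnegative. The second term is nonnegative because $\varphi\ge0$, and the third is nonnegative by (11). **All three terms therefore vanish.**

**Step 4: Identifying the limit.** The vanishing of the second term gives $Z_c'(t)=0$ for almost every $t$ with $\sigma_c(t)>0$. Also $Z_c'=0$ almost everywhere on $\{Z_c=0\}$, since $Z_c\ge0$. We claim that $\sigma_c>0$ almost everywhere on $\{Z_c>0\}$.

- In the deterministic-sleep regime $C=1$, and (F6) gives $\sigma=1$ on $\{Z>0\}$.
- In the randomized-sleep regime, Jensen's inequality holds with equality. Since $x\log x$ is strictly convex, $j(a,\cdot)$ is almost everywhere constant on almost every interval of length $\eta$. These intervals overlap, so $j(a,\cdot)$ is constant on $\mathbb R$. Then $\sigma_c$ is constant in time, and it is positive by (F4).

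In both regimes, $Z_c'=0$ almost everywhere. By (F1), $Z_c$ is then nonincreasing. Its mean is finite and constant, so $Z(t)\equiv z$ for some random vector $z$.

By (F3) and (F5), rounds of type $a$ now have length $\theta+\eta\xi+z_c/\beta$. Let $P_z(a)$ be the mean of this length, and let $\bar x$ bound it over all types. Integrating (F4) over $t'\in[0,L]$ gives, for integers $L>\bar x$ and $\mu$-almost every $a$,

$$P_z(a)\,D_a([0,L-\bar x])\le L\,s(a)\le P_z(a)\,D_a([-\bar x,L]).\tag{13}$$

In particular $P_z>0$. Divide by $LP_z$, integrate over $\mathcal T_c$, and let $L\to\infty$. With $q$ as in (5), we obtain

$$q(z)=\lim_{L\to\infty}\frac1L\int_0^L\sigma(t)\,dt .$$

By (F2) and (F6), $z$ solves (4). Lemma 1 gives $z=z^\star$ almost surely.

The bound $\bar x$ can now be taken deterministic. Taking expectations in (13) and using stationarity yields

$$\mathbb E\,D(da,dr)=\frac{s(a)}{P(a)}\,\mu(da)\,dr .$$

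Substitute this and $t-r=X(a)$ into (8). The result is the right side of (6). Since the limit does not depend on the subsequence, both theorems follow. ∎

### 4.2 The Proofs of Corollary 1 and Corollary 2

**Part (a).** For Corollary 1, equation (4) gives $z^\star=\int\sqrt{ws}\,d\mu$ and $\gamma=(z^\star)^2$. Thus $P=P^\star$, and (7) applies.

For Corollary 2, all $\gamma_c$ are positive. The vector $\gamma$ is the unique solution of (4)–(5) at $\eta=0$, and $\gamma_c/\beta=P^\star$. For small $\eta>0$, the solution $z^\star$ is bounded, because

$$U(z^\star)=q(z^\star)\cdot z^\star\le\int s\beta\,d\mu .$$

Its coordinates are bounded away from zero, because $q_c(z_c^\star)\le1$. Every limit point as $\eta\downarrow0$ therefore solves the equation at $\eta=0$. Hence $z^\star\to\gamma$, and the right side of (7) tends to $J^\star$.

**Part (b).** Deliveries of source $l$ are at least $M\theta_l\ge Ms_l/b_l$ apart. By Wald's identity,

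$$\mathbb E[Y_l(H)]\le s_l\Big(\frac H{M\theta_l}+2\Big),$$

which gives (3). Also,

$$q_c(0)\le\int_{\mathcal T_c}\frac{s}{P^\star}\,d\mu ,$$

and the vector of right-hand sides lies in $\Lambda$. Hence $z^\star=0$ and $P=P^\star+\eta/2$. Since $\eta^2/(24P)\le\eta/12$, the bounds follow from (7).

The statements about $J_M^{\rm opt}$ follow from these bounds and Proposition 1. ∎

## 5 Examples

We show that neither the finiteness of $\mathcal T$ nor the condition $C=1$ can be dropped from Theorem 1. Both examples have reliable unit slots, $b\equiv\infty$ and $\theta=\eta=0$. The exact Max-Weight rule is used, with the slopes of Corollary 2(a).

**Distinct weights in one cell.** Let $w_l=e^{2l/M}$, so that $\beta_l\propto e^{l/M}$. Suppose that the sources have just been served in the order $1,\dots,M$.

At the next turn of source $l$, it has waited $M-1$ slots, while source $l+k$ has waited $M-1-k$. We have

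$$e^{k/M}(M-1-k)<M-1\qquad(k\ge1).$$

Sources before $l$ have smaller slopes and shorter waits. So Max-Weight repeats this round robin forever. Its cost tends to $(e^2-1)/4$, whereas $J^\star=(e-1)^2/2$. The ratio is

$$\frac{e+1}{2(e-1)}>1.08 .$$

**Identical sources in five cells.** Place five cells on a ring, with conflicts between neighbors, and put $n$ identical sources in each. In the $k$th block of $n$ slots, let cells $k$ and $k+2$ (mod 5) serve their sources in a fixed order.

At the start of slot $m\in\{0,\dots,n-1\}$ of that block, the largest ages in cells $k,\dots,k+4$ are

$$2n,\quad n+m,\quad 3n,\quad 2n+m,\quad n+m .$$

The active pair has total age $5n$. Every other feasible pair has total at most $\max\{4n+m,\,3n+2m\}<5n$. Thus Max-Weight sustains this schedule.

Inter-delivery times alternate between $2n$ and $3n$, so the average age is $1.3n+O(1)$. The optimum is $1.25n+o(n)$, and the ratio tends to $26/25$.

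In both networks, Corollary 2(a) shows that a small random sleep reduces the loss to an arbitrarily small amount, from every initial state.

## 6 Conclusions

Max-Weight and the Whittle index policy are asymptotically age-optimal on a shared channel with any fixed number of classes. With slightly randomized sleep, Max-Weight approaches the optimal trade-off between time-average age and energy for general source populations and general interference among cells.

Several questions remain. The proof gives no rate of convergence in $M$, and it needs a compact type space and a fixed number of cells. The distributed protocol covers one cell and assumes that sensing takes no time and no energy. We also do not know whether link noise alone, without random sleep, removes the losses of Section 5 in the long run.

## Appendix

### A Proofs of Lemma 1 and Proposition 1

**Lemma 1.** The function

$$U(z)-\sum_c\int_1^{z_c}q_c(y)\,dy$$

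is convex, lower semicontinuous and coercive on $z\ge0$, so it has a minimizer. Since $U$ is Lipschitz, the minimizer has $z_c>0$ whenever $q_c(0)=\infty$.

The optimality condition gives $v\in\Lambda$ with $v\cdot z=U(z)$ and $v_c\ge q_c(z_c)$, with equality if $z_c>0$. Since $\Lambda$ is closed downward in the nonnegative orthant, (4) follows.

Any two solutions satisfy $(q(z)-q(z'))\cdot(z-z')\ge0$. If every $q_c$ is strictly decreasing, this forces $z=z'$. ∎

**Proposition 1.** Fix $M$ and a feasible policy. Let source $l$ start $n_l$ transmissions in $[0,H]$, of which $N_l$ succeed. Their expected total duration is $\mathbb E[T]\,\mathbb E[n_l]=s_l\mathbb E[N_l]$.

Only the last of these transmissions can extend past $H$, and its expected length is at most $(K_0\mathbb E[n_l])^{1/2}$. Applying this first with $n_l$ truncated gives $\mathbb E[n_l]=O(H)$. Hence

$$s_l\mathbb E[N_l]\le\mathbb E[Y_l(H)]+O(\sqrt H).$$

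The deliveries cut $[0,H]$ into at most $N_l+1$ intervals. The Cauchy–Schwarz and Jensen inequalities give

$$\mathbb E\int_0^H\Delta_l\,dt\ge\frac{H^2}{2(\mathbb E[N_l]+1)} .$$

Take horizons that attain $\liminf_HJ_M(H)$ and along which $M\,\mathbb E[Y_l(H)]/H\to x_l$ for every $l$. Then $x_l\le b_l$, and the vector of cell sums of $x_l/M$ lies in $\Lambda$. Therefore

$$2\liminf_{H\to\infty}J_M(H)\ge\frac1M\sum_l\frac{w_ls_l}{x_l}\ge\frac1M\sum_l\Big(\frac{w_ls_l}{x_l}+\gamma_{c_l}x_l\Big)-U(\gamma).$$

Each bracket is minimized over $(0,b_l]$ at $x_l=s_l/P^\star(a_l)$. The right side is thus at least

$$\int\Big(wP^\star+\frac{\gamma_cs}{P^\star}\Big)d\mu_M-U(\gamma),$$

which tends to $2J^\star$ by (4). ∎

### B Proof of Proposition 2

All quantities here are unscaled. In (i), the square root of the score differs from $z_l$ by a bounded amount, so $e_M=O(1)$.

In (ii), let $y_l=p_lw_l\Delta_l^2$ and let $I$ be the selected source. The entropy of $I$ is at most $\log M$, which gives

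$$\mathbb E[\max_ly_l-y_I]\le\frac{\log M}{\log\alpha}.$$

Since $\sqrt x-\sqrt y\le\sqrt{x-y}$ for $x\ge y\ge 0$, we may take $e_M=O(\sqrt{\log M})$.

For Algorithm 1, let $z=Z(t_n)$. We may assume $z>0$, since (1) is trivial otherwise. The idle part of the cycle has mean at most $e^{-z}$.

Given that a transmission starts in this cycle, it belongs to source $l$ with probability at most $e^{z_l(t_n)+\bar\beta-z}$. The shortfall $z-z_I(t_n)$ therefore exceeds $x$ with probability at most $Me^{\bar\beta-x}$. Its mean is at most $\log M+\bar\beta+1$. It follows that

$$z\,\mathbb E[T_n\mid\mathcal F_n]-\mathbb E\Big[\sum_{l\in\mathcal D_n}s_lz_l(t_n)\Bigm|\mathcal F_n\Big]\le ze^{-z}+\sqrt{K_0}\,(\log M+\bar\beta+1).$$

Mean cycle lengths are bounded below, so $e_M=O(\log M)$. ∎

### C Proof of Lemma 2

All quantities here are unscaled. By the definition of a cycle,

$$\mathbb E[T_n\mid\mathcal F_n]\ge1/K,\qquad\mathbb E[T_n^2\mid\mathcal F_n]\le K .$$

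(i) Consider the first $m$ cycles that start in the interval, and let $N\le m$ be the number that exist. Their total length is at most $L$ plus the length of the last one. That last length is at most the square root of the sum of their squared lengths. Hence

$$\mathbb E[N]/K\le L+(K\,\mathbb E[N])^{1/2}.$$

Solve for $\mathbb E[N]$ and let $m\to\infty$.

(ii) Let $V_n=\sum_ls_lz_l(t_n)^2$ and $y=\bar Z(t_n)$. Delivered sources have their indices reset to zero, and all other indices grow by at most $\bar\beta T_n$. For large $M$ we have $e_M\le M$, and always $U(Z)\ge\bar Z$. By (1) and the Cauchy–Schwarz inequality,

$$\mathbb E\Big[\sum_{l\in\mathcal D_n}s_lz_l(t_n)^2\Bigm|\mathcal F_n\Big]\ge\frac{((y-M)^+)^2}{K}.$$

Consequently, for a suitable constant $K'$,

$$\mathbb E[V_{n+1}-V_n\mid\mathcal F_n]\le-\frac{((y-M)^+)^2}{K}+KM(y+1)\le-\frac{y^2}{K'}+K'M^2 .$$

Sum over $n\le m$ with $t_n\le2H$, and let $m\to\infty$. Part (i) and the bound $V_1\le KM^2H$ from (2) give the claim. ∎

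### D Proof of Lemma 3

**Compactness.** Let $T(t)$ be the length of the cycle in progress at unscaled time $t$, with $T(t)=0$ for $t<0$. Let $\hat Z(t)$ be the largest unscaled index at the start of that cycle. Lemma 2 gives, for fixed $t$ and large $M$,

$$\mathbb E[T(\tau+Mt)]\le K,\qquad\mathbb E[\hat Z(\tau)^2]\le KM^2 .\tag{14}$$

Since $\bar Z^M(0)\le(\hat Z(\tau)+\bar\beta T(\tau))/M$, the variables $\bar Z^M(0)$ are uniformly integrable.

Replacing $\tau$ by $\tau+Mt$ changes its law by at most $M|t|/H\to0$ in total variation. Thus $\bar Z^M(-L)$ is tight for each $L$. The functions $Z_c^M(t)-\bar\beta t$ are nonincreasing, so Helly's theorem gives tightness of $Z^M$. Lemma 2(i) gives tightness of $\nu^M$. The same total variation bound shows that every limit is stationary.

By Skorokhod's theorem, we may assume almost sure convergence. Passing to a further subsequence, we may assume the same for countably many other quantities that converge in probability, including $\tau/M\to\infty$.

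Choose the right-continuous version of $Z$. Then (F1) holds, and $Z^M(t)\to Z(t)$ at all continuity points. By stationarity, each fixed time is almost surely a continuity point. Fatou's lemma gives $\mathbb E\bar Z(0)<\infty$.

**No mass escapes.** Fix an integer $L$. Since $\bar Z(m)/m\to0$ in probability, there is almost surely an integer $m$ with

$$\bar Z(m)<\underline\beta\,(m-L-\bar\theta-\eta).$$

A round that meets $[-L,L]$ has $u\le L+\bar\theta+\eta$. For large $M$ it must end by time $m$, or its index would exceed $\bar Z^M(m)$. It is also unfinished at time $-L-1$, so

$$u\ge-L-1-\bar Z^M(-L-1)/\underline\beta .$$

Finally, $r\ge u-\bar\theta-\eta$. All these rounds therefore lie in one bounded set for large $M$. We can pass to the limit in integrals over them.

**Proof of (F2).** Fix an interval $I$ with rational endpoints. Over the transmissions that start in $\tau+MI$ in a given cell, the terms

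$$s_l\mathbf 1\{\text{success}\}-T$$

are martingale differences with bounded second moments. By Lemma 2(i), their sum has $L^2$ norm $O(\sqrt M)$. Transmissions that straddle an endpoint contribute $O(1)$ in mean, by (14).

So $\nu^M(a\in\mathcal T_c,\ t\in I)$ differs by $o(1)$ in $L^1$ from the busy time of cell $c$ divided by $M$. The vector of these normalized busy times lies in $|I|\Lambda$. Taking limits and differentiating gives (F2). The same estimate shows that $\nu^M(t\in[0,1])$ is uniformly integrable.

**Proofs of (F3) and (F4).** Each delivery starts a round with a fresh $\xi$. For a continuous, compactly supported $\psi$, consider

$$\int\psi(a,r,u)\,d\nu^M-\int\!\!\int_0^1\psi(a,t,t+\theta+\eta\xi)\,d\xi\,d\nu^M .$$

With probability tending to one, this equals a martingale sum of variance $O(1/M)$. This proves (F3).

At each time, each source is in exactly one round. So (F4) holds for $\nu^M$ and $\mu_M$. It passes to the limit because, by (F2) and (F3), the $r$- and $t$-marginals have no atoms.

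**Proofs of (F5) and (F6).** Every round of $\nu^M$ satisfies $u\le t$ and $\beta(t'-u)\le Z_c^M(t')$ for $t'<t$, at nonnegative unscaled times. Every point in the support of $\nu$ is a limit of such rounds. The inequalities therefore hold in the limit at continuity points $t'$, and then at all $t'<t$ by right-continuity.

By (F2), $\nu$-almost every $t$ is a continuity point. Hence $\beta(t-u)\le Z_c(t)$ almost everywhere, and

$$\langle\beta(t-u)\rangle\le\mathbb E\int_0^1\sigma\cdot Z\,dt\le\mathbb E\,U(Z(0))<\infty .\tag{15}$$

For the reverse inequality, sum (1) over the cycles with $t_n\le H$. During a cycle, the unscaled value of $U(Z)$ rises by at most $C\bar\beta T_n$. Thus

$$\frac1{MH}\,\mathbb E\sum_{n:\,t_n\le H}\ \sum_{l\in\mathcal D_n}s_lz_l(t_n)\ge\mathbb E\,U(Z^M(0))-o(1).$$

Fix $R>0$. We split the terms on the left into three groups.

- Terms with $z_l(t_n)>RM$ contribute at most $K/R$, by Lemma 2(ii).
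- The remaining terms delivered outside $[M,H]$ contribute $O(RM/H)=o(1)$, by Lemma 2(i).
- Every other delivery falls in $[\tau,\tau+M]$ with probability $M/H$. Its round satisfies $z_l(t_n)/M\le\min\{\beta(t-u),R\}$.

It follows that

$$\mathbb E\int_{\{0\le t\le1\}}\min\{\beta(t-u),R\}\,d\nu^M\ge\mathbb E\,U(Z^M(0))-\frac KR-o(1).$$

Let $M\to\infty$, using uniform integrability, and then let $R\to\infty$. This gives $\langle\beta(t-u)\rangle\ge\mathbb E\,U(Z(0))$. Both inequalities in (15) are thus equalities. With stationarity, this proves (F5) and (F6).

**Proof of (8).** Let $h_l(t)$ be the unscaled time since the last delivery of source $l$. With $h_l$ in place of $\Delta_l$, the left side of (6) is exactly the expectation of

$$\int\frac{f(a,-r)}{s(a)}\,\mathbf 1\{r\le0<t\}\,d\nu^M .$$

These integrals converge almost surely, since no mass escapes and $\nu$ does not charge $\{r=0\}\cup\{t=0\}$. They are uniformly integrable, because

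$$h_l(\tau)/M\le\bar\theta+\eta+\bar Z^M(0)/\underline\beta .$$

Their expectations therefore converge to (8).

It remains to replace $h_l$ by $\Delta_l$. For a delivery $d$ in $[0,H]$, let $T_d$ be its transmission time, and let $L_d$ be the length of the following round within $[0,H]$. During that round $\Delta_l-h_l=T_d$. We have

$$\mathbb E\sum_dT_d^2\le KH,\qquad\mathbb E\sum_dL_d^2\le2\sum_l\mathbb E\int_0^Hh_l\,dt\le KM^2H .$$

By the Cauchy–Schwarz inequality,

$$\sum_l\mathbb E\int_0^H(\Delta_l-h_l)\,dt=\mathbb E\sum_dT_dL_d\le KMH .$$

Since $f$ is Lipschitz in $x$, the replacement changes the left side of (6) by $O(1/M)$. ∎
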